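# Rounding with $d+1$ Outcomes: Near Optimal Secluded Partitions for Every Norm

Claude

*Autonomous unpublished manuscript*

## Abstract

In any partition of $\mathbb R^d$ into sets of diameter at most $1$, balls of every radius can be placed so as to meet $d+1$ members. We ask how large the radius $\varepsilon$ can be if no ball is to meet more than $d+1$. Vander Woude, Dixon, Pavan, Radcliffe and Vinodchandran proved that $\varepsilon=O(\frac{\ln d}{d})$ in every norm. Known constructions approach this bound for the $\ell_\infty$ norm, but give only order $d^{-3/2}$ for the Euclidean norm.

We prove that the answer is $d^{-1+o(1)}$ for every norm. We also construct a partition into sets of $\ell_\infty$ diameter at most $1$ such that every Euclidean ball of radius $d^{-1/2-o(1)}$ meets at most $d+1$ members, and this exponent is optimal too. Consequently, the no-free-lunch theorem for pseudodeterministic rounding is tight up to $d^{o(1)}$ in every norm, already at the smallest possible list size.

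The proof combines random Gaussian partitions, a percolation estimate, and a perturbation that makes the region where many members meet very slow to traverse.

## 1 Introduction

We study secluded partitions of minimum degree. The following notion was introduced in [VDPRV22] for the $\ell_\infty$ norm.

**Definition 1.1.** Fix a norm on $\mathbb R^d$. A partition is *$(k,\varepsilon)$-secluded* if no closed ball of radius $\varepsilon$ meets more than $k$ of its members. We call $k$ the *degree* and $\varepsilon$ the *tolerance*.

Suppose all members have diameter at most $1$. Two obstructions are known. Lebesgue's covering theorem forces $k\ge d+1$. A volume argument [VDPRV23] shows that, in every norm,
$$k\ge(1+2\varepsilon)^d. \tag{1}$$
For $\ell_\infty$, degree $d+1$ can be achieved with tolerance $\frac1{2d}$ [VDPRV22] (see also [HK18]), which is within a logarithmic factor of (1).

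For other norms the gap has been polynomial. In the Euclidean norm, those partitions have tolerance of order $d^{-3/2}$, as does the tiling by permutahedra [CKR16]. For a general norm one can transport the $\ell_\infty$ construction by a linear map. The recent bound on the Banach–Mazur distance to the cube [FNY26] then gives about $d^{-5/3}$. Random ball carving reaches tolerance $\Omega(1/d)$, but its degree is $O(d\log d)$ in the Euclidean norm [CFJKVY22] and $\tilde O(d)$ in general [Fil20].

Does insisting on degree exactly $d+1$ cost a polynomial factor in tolerance? Does the answer depend on the norm? We show that there is no polynomial cost in any norm.

### 1.1 Motivation

***Rounding and Pseudodeterminism:*** Suppose an algorithm estimates a vector to within $\varepsilon$. Rounding the estimate with a $(k,\varepsilon)$-secluded partition leaves at most $k$ possible outputs, however the error was chosen. The ratio of diameter to tolerance is the accuracy lost in doing so.

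***Quantitative Dimension Theory:*** A metric space has Nagata dimension at most $d$ with constant $c$ if, for every $s>0$, it has a cover by sets of diameter at most $cs$ such that each set of diameter at most $s$ meets at most $d+1$ of them [LS05]. Up to a constant factor, our question asks for the best $c$ for a $d$-dimensional normed space.

***Spherical Cubes:*** Kindler, O'Donnell, Rao and Wigderson [KORW08] gave a randomized rounding whose cells fit in unit cubes but resist Euclidean noise about as well as balls do. Theorem 1.3 below is a deterministic, worst-case counterpart of minimum degree.

### 1.2 Our Contributions

Throughout, $d$ exceeds an absolute constant, and
$$\eta=\eta(d)=\frac{100\ln\ln\ln d}{\ln\ln d}=o(1).$$

#### 1.2.1 Minimum Degree in Every Norm

**Theorem 1.2.** For every norm on $\mathbb R^d$ there is a $(d+1,\,d^{-1-3\eta})$-secluded partition whose members have diameter at most $1$.

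By (1), no such partition has tolerance above $\ln(d+1)/d$. So the optimal tolerance is $d^{-1+o(1)}$ and the optimal Nagata constant is $d^{1+o(1)}$, uniformly over all norms.

#### 1.2.2 Spherical Cubes of Minimum Degree

**Theorem 1.3.** There is a partition of $\mathbb R^d$ into sets of $\ell_\infty$ diameter at most $1$ such that every Euclidean ball of radius $d^{-1/2-3\eta}$ meets at most $d+1$ members.

The earlier partitions give radius of order $1/d$. The bounded-measure version of (1) in [VDPRV23] shows that the radius must be $O(\ln d/\sqrt d)$.

#### 1.2.3 A Gaussian Criterion

Both theorems follow from one statement. Let $G$ be a standard Gaussian vector. For origin-symmetric convex bodies $A,B\subset\mathbb R^d$, put $w(A)=\mathbb E\sup_{v\in A}\langle G,v\rangle$ and $\ell(B)=\mathbb E\|G\|_B$, where $\|\cdot\|_B$ is the norm with unit ball $B$.

**Theorem 1.4.** If $w(A)\,\ell(B)\le d^{-2\eta}$, then $\mathbb R^d$ has a partition into sets of $\|\cdot\|_B$-diameter at most $1$ such that every translate of $A$ meets at most $d+1$ members.

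#### 1.2.4 Tightness of the No-Free-Lunch Theorem

It is shown in [VDPRV23] that a universal rounding map which makes approximation algorithms $k$-pseudodeterministic must multiply their error by at least $d/(4\ln 2k)$. This is nearly attained at $k=d+1$.

**Corollary 1.5.** For every norm on $\mathbb R^d$ and every $\varepsilon_0>0$, there is a map $\mathbb R^d\to\mathbb R^d$ that takes at most $d+1$ values on each ball of radius $\varepsilon_0$, all within $d^{1+o(1)}\varepsilon_0$ of the center of that ball.

These are existence results, and we do not claim an efficient algorithm. They also do not close the logarithmic gap for the $\ell_\infty$ norm.

### 1.3 Organization

Section 2 outlines the argument and Section 3 fixes notation. Sections 4 and 5 build the two ingredients of the partition, which Section 6 defines and analyzes. Section 7 deduces the results above. Three routine probabilistic statements are proved in Appendix A.

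## 2 Proof Outlines of Main Results

Random partitions have good tolerance, but union bounds are too coarse to give degree exactly $d+1$. Shifted grids have degree exactly $d+1$, but poor tolerance. We use a random rule wherever it has room to spare, and arrange that shifted grids suffice elsewhere.

### 2.1 Outline of the Random Rule

We take slightly more than $d$ random functions $g_c$, each measuring how deep a point lies in a cell of a random partition. A point is assigned to its cell in the first partition where its depth reaches a threshold. The partitions use exponential clocks and a smooth density, in the spirit of [KORW08]. Exceptional points exist, but they form small clusters, which we make into cells of their own. This step resembles Beck's shattering argument [Bec91].

We then let the threshold for $g_j$ oscillate with the coordinate $x_j$. After a change of coordinates $x\mapsto\xi$, the threshold switches along the hyperplanes $\xi_j\in\mathbb Z$. A small set can now meet nearly $d$ cells only in the region $W$ where almost all coordinates are almost integers.

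### 2.2 Outline of the Slow Map

We bend these hyperplanes by small helices, an idea going back to Nash [Nas54]. To change one block of coordinates while staying in $W$, a walk must then change the next block much more. Cauchy sketches [Ind06] make this hold even though a few coordinates are unconstrained. After several blocks, a walk of $d^9$ small steps in $W$ goes almost nowhere. So each $x\in W$ can be replaced by a nearby point $\hat x$ that varies extremely slowly.

### 2.3 Outline of the Exact Count

On $W$, we evaluate each $g_c$ at a rounding of $\hat x$ to its own shifted grid. Such shifts are classical in dimension theory and also appear in [HK18]. Each coordinate either switches one threshold or changes one rounding, but never both. This gives $d+1$.

No interpolation between the two rules is needed. Where they meet, they agree for almost all $c$, and the random rule has enough room to absorb the rest.

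## 3 Notation

- $|v|$ is the Euclidean norm, and $\|v\|_{\rm av}=\frac1n\sum_i|v_i|$ for $v\in\mathbb R^n$.
- $[d]=\{1,\dots,d\}$, and $\gamma$ is the law of $G$.
- $\Delta(t)=\operatorname{dist}(t,2\mathbb Z)\in[0,1]$.
- $\operatorname{osc}(g;x,x')$ is the maximum minus the minimum of $g$ on the segment $[x,x']$.

The parameters are
$$L=\ln d,\qquad T=L^3,\qquad r=\lceil d/\sqrt L\,\rceil,\qquad K=d+\lceil r/100\rceil,$$
$$q=\frac1{\lceil\exp(L^{2/3})\rceil},\qquad h=\frac1{2\lceil T^2\sqrt d/q\rceil},$$
$$\beta=q^3,\qquad \rho=q^7,\qquad \tau=q^8,\qquad \mu=d^{-\eta/2},\qquad \varepsilon=\mu^2.$$
Note that $q/(4T^2)\le h\sqrt d\le q/(2T^2)$. For any constant $C$ and large $d$, we have $L^C\le 1/q$, $\;q^{-C}\le d^{\eta/10}$ and $\eta\le1/C$. We use these comparisons without comment.

In Sections 4–6 we fix a norm $N$, with dual norm $N^*$, such that
$$\mathbb E N(G)\le1\qquad\text{and}\qquad N(v)\ge |v|/(3\sqrt d)\ \text{ for all }v. \tag{2}$$
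Points $x,x'$ are *adjacent* if $N^*(x-x')\le\varepsilon$.

**Fact 3.1.** We have $N(v)\le2|v|$ and $\frac12|v|\le N^*(v)\le3\sqrt d\,|v|$. Also $\Pr[N(G)>1+t]\le e^{-t^2/8}$ for $t\ge0$. In a suitable orthonormal basis, $|v_j|\le L\,N^*(v)/\sqrt d$ for all $v$ and $j$.

The proof is in Appendix A. We work in that basis from now on.

## 4 Depth Functions

Given functions $g_j$, call $j\in[d]$ *critical* at $x$ if
$$|g_j(x)/q-1-\Delta(x_j/h)|\le 6q.$$
Call $j$ *folded* at $x$ if $x_j/h$ is within $4q$ of an integer.

**Proposition 4.1.** There are $g_0,\dots,g_K:\mathbb R^d\to[0,\infty)$ with the following properties.

- **(D1)** Each $g_c$ is $6T$-Lipschitz for $N^*$, and hence $d$-Lipschitz for $|\cdot|$. Each component of $\{g_c>0\}$ has $N$-diameter at most $2T^2$. The function $g_0$ is $1$-Lipschitz for $|\cdot|$.
- **(D2)** If $|x-x'|\le1$, then $\big(\sum_c\operatorname{osc}(g_c;x,x')^2\big)^{1/2}\le T\sqrt d\,(|x-x'|+d^{-3})$.
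- **(D3)** At every $x$, some $g_c(x)\ge3q$.
- **(D4)** If at least $d-r/10$ indices are critical at $x$ and at least $r/2$ are folded at $x$, then $g_0(x)=1$.

### 4.1 Prerequisite Results

Take a Poisson process of *sites* $(z,t)\in[0,d)^d\times\mathbb R$ with intensity $(2\pi)^{-d/2}e^{T-t}\,dz\,dt$, and extend it $d\mathbb Z^d$-periodically in $z$. At a point $x$, a site has *raw score* $\lambda=t-|x-z|^2/2$ and *score*
$$\max\{0,\ \min\{\lambda,\ 3T-N(x-z)\}\}.$$
Locally, only finitely many scores are nonzero. Let $g(x)$ be the largest score minus the second largest.

A score is supported on the convex set $N(x-z)\le3T$. There both terms of the minimum are $3T$-Lipschitz for $N^*$, so $g$ is $6T$-Lipschitz for $N^*$. On a component of $\{g>0\}$ the winning site is constant and has positive score, so the component has $N$-diameter at most $6T$.

The set $N(x-z)\le3T$ has Euclidean radius less than $d/4$. Hence, for fixed $x$, the pairs $(u,\lambda)$ with $u=z-x$ and $N(u)\le3T$ form a Poisson process of intensity
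$$\gamma(du)\,e^{T-\lambda}\,d\lambda. \tag{3}$$
Let $g_1,\dots,g_K$ be independent copies of $g$.

**Lemma 4.2.** With probability $1-o(1)$, the functions $g_1,\dots,g_K$ satisfy (D2) with $T/2$ in place of $T$.

*Proof.* Fix $x\ne x'$ and let $v=(x'-x)/|x'-x|$. Let $Z(y)$ be the maximum of $2$ and the numbers $|\langle z-y,v\rangle|$ over sites with positive score at $y$. By (3),
$$\mathbb E e^{Z(y)^2/4}\le e+\sqrt2\,e^T\le e^{2T}.$$
Almost everywhere on $[x,x']$, the derivative of $g$ along the segment has absolute value at most $2Z$. Jensen's inequality therefore gives
$$\mathbb E\exp\frac{\operatorname{osc}(g;x,x')^2}{16|x-x'|^2}\le e^{2T}.$$
Since $K\le2d$, Markov's inequality gives $\sum_c\operatorname{osc}(g_c;x,x')^2\le80\,Td\,|x-x'|^2$, except with probability $e^{-Td}$.

Up to periodicity, $d^{-5}\mathbb Z^d$ contains at most $e^{12dL}$ pairs at distance at most $2$. So with probability $1-o(1)$ the bound holds for all of them. Rounding an arbitrary pair to this lattice moves each endpoint by at most $d^{-4}$ and changes each oscillation by at most $2d^{-3}$. The lemma follows. ∎

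In the rest of this section, $n=\lceil L\rceil$.

**Lemma 4.3.** Let $x^1,\dots,x^n$ have pairwise Euclidean distances in $[T,\sqrt d\,]$, and let $I_i$ be intervals of lengths $\delta_i\in[1/d,1]$. Then
$$\mathbb E\prod_{i:\ g(x^i)\in I_i}\delta_i^{-1}\le3^n.$$

*Proof.* Let $\Omega_i$ consist of the points $z$ with $N(z-x^i)\le T$ that are strictly closer to $x^i$, in Euclidean distance, than to any other $x^{i'}$. These sets are disjoint and lie in one cube of side $d$, so their sites are independent. By Fact 3.1 and the Gaussian tail bound,
$$\gamma(\Omega_i-x^i)\ge1-ne^{-T^2/9}.$$

Let $X_i$ be the gap between the two largest raw scores at $x^i$ among sites in $\Omega_i$. These raw scores form a Poisson process with intensity proportional to $e^{-\lambda}d\lambda$. So the $X_i$ are independent exponential variables of mean $1$.

We have $g(x^i)=X_i$ unless one of the following happens at $x^i$:

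- a site outside $\Omega_i$ has positive score;
- a site in $\Omega_i$ has raw score above $2T$;
- fewer than two sites in $\Omega_i$ have positive raw score.

By (3), the first two events have probability at most $ne^{T-T^2/9}$ and $e^{-T}$. The third asks a Poisson variable of mean at least $e^T/2$ to be at most $1$. The total is at most $2e^{-T}$.

Since $\Pr[X_i\in I_i]\le\delta_i$, the expectation in the lemma is at most $2^n+2ne^{-T}d^n\le3^n$. ∎

### 4.2 Proof of Proposition 4.1

We mark two types of lattice points.

- **Type 1:** $y\in h\mathbb Z^d$, and $g_c(y)\in[0,4q]$ for at least $d+r/200$ indices $c\in[K]$.
- **Type 2:** $y\in qh\mathbb Z^d$, at least $r/2$ coordinates of $y/h$ are within $5q$ of an integer, and $|g_j(y)-q-q\Delta(y_j/h)|\le8q^2$ for at least $d-r/8$ indices $j\in[d]$.

These conditions are $d\mathbb Z^d$-periodic. A *chain* is a sequence of $n$ marked points whose pairwise distances are at least $T$ and whose consecutive distances are at most $4T$.

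**Claim 4.4.** With probability $1-o(1)$ there is no chain.

*Proof of Claim.* Fix a sequence of lattice points with the required distances, and fix their types. Apply Lemma 4.3 to each $g_c$, using intervals of length $4q$ or $16q^2$ according to type. By independence and Markov's inequality, the probability that all the points are marked is at most a product with one factor per point. That factor is
$$3^K(4q)^{d+r/200}\ \text{ for type 1},\qquad 3^K(16q^2)^{d-r/8}\ \text{ for type 2}.$$

Next we count the choices for a point, given its predecessor. By volume, a ball of radius $5T$ contains at most $(T^4/q)^d$ points of $h\mathbb Z^d$. Each of these is the nearest such point to at most $22^dq^{-d+r/2}$ points of $qh\mathbb Z^d$ that satisfy the coordinate condition of type 2.

Summing the factors over all choices and both types gives at most $T^{6d}q^{r/200}$. This is at most $e^{-4d}$, because $r\ln(1/q)\ge dL^{1/6}$. Up to periodicity there are at most $d^{2d}$ choices for the first point and its type. So a chain exists with probability at most $3^Kd^{2d}e^{-4d(n-1)}=o(1)$. ∎

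Fix $g_1,\dots,g_K$ satisfying Lemma 4.2 and Claim 4.4. Let $Z_1$ be the set where all of them are below $3q$, and let $Z_2$ be the set where the hypothesis of (D4) holds.

Round a point of $Z_1$ to $h\mathbb Z^d$. By Lemma 4.2, at most $d/T^2$ of the functions change by more than $q$, so the rounded point has type 1. Similarly, rounding a point of $Z_2$ to $qh\mathbb Z^d$ changes at most $d/T^2$ functions by more than $q^2$, and gives a point of type 2.

Define
$$g_0(x)=\max\{0,\ 1-\operatorname{dist}(x,Z_1\cup Z_2)\},$$
using Euclidean distance. Then (D2), (D3), (D4) and the Lipschitz bounds hold. Moreover, every point with $g_0>0$ is within distance $2$ of a marked point.

Suppose a path in $\{g_0>0\}$ joins two points more than $T^2$ apart. Let $p_1$ be its first point, and let $p_{i+1}$ be its last point within distance $3T$ of $p_i$. Since $3Tn<T^2$, the points $p_1,\dots,p_n$ have consecutive distances exactly $3T$ and pairwise distances at least $3T$. Nearby marked points then form a chain, a contradiction.

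So the components of the open set $\{g_0>0\}$ have Euclidean diameter at most $T^2$, and hence $N$-diameter at most $2T^2$. ∎

## 5 A Slow Map

### 5.1 Prerequisite Results

For $a\in[q,1-q]$, let $\psi_a:\mathbb R\to\mathbb R$ be affine between consecutive integers, with
$$\psi_a(2i)=2i-a,\qquad\psi_a(2i+1)=2i+a\qquad(i\in\mathbb Z).$$
Its slopes lie in $[2q,2]$. Also $|\psi_a(s)-s|\le1$ and $|\psi_a(s)-\psi_{a'}(s)|\le|a-a'|$.

Let $a_j(x)$ be the point of $[q,1-q]$ nearest to $g_j(x)/q-1$. Define the continuous map $\xi:\mathbb R^d\to\mathbb R^d$ by
$$\psi_{a_j(x)}(\xi_j(x))=x_j/h.$$
Write $a,\xi$ and $a',\xi'$ for the values at $x$ and $x'$. The properties of $\psi_a$ give
$$2q|\xi_j-\xi_j'|-|a_j-a_j'|\ \le\ |x_j-x_j'|/h\ \le\ 2|\xi_j-\xi_j'|+|a_j-a_j'|. \tag{4}$$
If $|x-x'|\le1$, then (D2) gives
$$h|a-a'|\le(|x-x'|+d^{-3})/(2T). \tag{5}$$

**Lemma 5.1.** The map $\xi$ is onto, and:

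1. $\|\xi-\xi'\|_\infty\le q^{-3}N^*(x-x')$;
2. if $|x-x'|\le1$, then $|\xi-\xi'|\le q^{-3}\sqrt d\,(|x-x'|+d^{-3})$;
3. if $\|\xi-\xi'\|_\infty\le1$, then $|x-x'|\le\|\xi-\xi'\|_\infty+d^{-3}$.

*Proof.* For any $u$, the continuous map $x\mapsto x-h(\xi(x)-u)$ takes values in the cube $hu+[-h,h]^d$. By Brouwer's theorem it has a fixed point, and there $\xi(x)=u$.

Part 1 follows from the left side of (4), Fact 3.1 and (D1). Part 2 follows from the left side of (4) together with (5).

For part 3, the right side of (4) first gives $|x-x'|\le3h\sqrt d\le1$. Then (4) and (5) give
$$|x-x'|\le2h\sqrt d\,\|\xi-\xi'\|_\infty+\tfrac12(|x-x'|+d^{-3}),$$
and we rearrange. ∎

We also need two random sketches. Their proofs are in Appendix A.

**Lemma 5.2.** There is a matrix $\Gamma$ with $n_0=\lceil r(\ln L)^2\rceil$ rows, each of $N$-norm at most $L$, with the following property. If deleting some $3r$ coordinates of $v\in\mathbb R^d$ leaves a vector of length at most $|v|/T$, then $\|\Gamma v\|_{\rm av}\ge|v|/2$.

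**Lemma 5.3.** For $1\le n\le d$ there are $\lceil30n\ln L\rceil$ vectors $\omega_i\in\mathbb R^n$ with $\|\omega_i\|_1\le L^2$ and the following property. Whenever $1\le\|v\|_{\rm av}\le2$, at least half of the numbers $\langle\omega_i,v\rangle$ are at distance at least $0.09$ from $2\pi\mathbb Z$.

### 5.2 Bending the Hyperplanes

Put $J=\lceil30/\eta\rceil$, and $n_t=2\lceil30n_{t-1}\ln L\rceil$ for $1\le t\le J$. Since $(61\ln L)^J=L^{0.3+o(1)}$, we have $\sum_tn_t\le rL^{0.4}\le d$. Choose disjoint blocks $I_1,\dots,I_J\subset[d]$ with $|I_t|=n_t$, and set
$$M^0(x)=\Gamma x,\qquad M^t(x)=(\xi_j(x))_{j\in I_t}.$$

Split $I_t$ into pairs, one for each vector $\omega$ given by Lemma 5.3 with $n=n_{t-1}$. For the pair $(j,j')$ belonging to $\omega$, define
$$\zeta_j=\xi_j+\rho\cos\frac{\langle\omega,M^{t-1}\rangle}{\mu},\qquad \zeta_{j'}=\xi_{j'}+\rho\sin\frac{\langle\omega,M^{t-1}\rangle}{\mu}.$$
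Outside the blocks, let $\zeta_j=\xi_j$.

Between adjacent points, each coordinate of each $M^t$ changes by at most $q^{-3}\varepsilon\le\mu$. Hence, for adjacent $x,x'$,
$$\|\zeta(x)-\zeta(x')\|_\infty\le q^{-3}\varepsilon\,(1+L^2/\mu)\le\tau. \tag{6}$$

Call $j$ *free* at $x$ if $\operatorname{dist}(\zeta_j(x),\mathbb Z)>\tau$, and let
$$W=\{x:\text{ at most }r\text{ indices are free at }x\}.$$
A *walk* is a finite sequence of points of $W$ in which consecutive points are adjacent.

**Lemma 5.4.** A walk with fewer than $d^{10}$ steps stays within Euclidean distance $\rho$ of its first point.

*Proof.* Let $\nu_t$ be the least number of steps in a walk whose endpoints satisfy $\|M^t(x)-M^t(x')\|_{\rm av}\ge\mu$. Put $\nu_t=\infty$ if there is no such walk.

**Claim 5.5.** For $1\le t\le J$ we have $\nu_{t-1}\ge d^{\eta/3}\nu_t$.

*Proof of Claim.* We may assume $\nu_{t-1}<\infty$. Take a walk from $x$ to $x'$ attaining it. By minimality, $\|M^{t-1}(x)-M^{t-1}(x')\|_{\rm av}\in[\mu,2\mu]$.

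By Lemma 5.3, for at least $n_t/4$ pairs in $I_t$, the absolute changes of the cosine and the sine add up to at least $2\sin(0.045)>0.08$. At least $n_t/4-2r\ge n_t/5$ of these pairs contain no index that is free at $x$ or at $x'$.

For an index $j$ in such a pair, the change in $\zeta_j$ is within $2\tau$ of an integer. The change in $\zeta_j-\xi_j$ has some absolute value $D\le2\rho<\frac12$. So $\xi_j$ changes by at least $D-2\tau$. Summing over these pairs,
$$\|M^t(x)-M^t(x')\|_{\rm av}\ge(0.08\rho-4\tau)/5\ge\rho/100.$$

Cut the walk each time $M^t$ has moved by at least $\mu$, in $\|\cdot\|_{\rm av}$, since the previous cut. Each completed piece has at least $\nu_t$ steps and moves $M^t$ by at most $2\mu$. There are at least $(\rho/100-\mu)/(2\mu)\ge d^{\eta/3}$ completed pieces. ∎

Since $\nu_J\ge1$, the claim gives $\nu_0\ge d^{10}$.

Now suppose a walk from $x$ first leaves the ball of radius $\rho$ at $x'$, and let $v=x'-x$. Then $\rho<|v|\le2\rho$. By Lemma 5.1(2), $|\xi-\xi'|\le3q^4\sqrt d$, so at most $r$ indices have $|\xi_j-\xi_j'|\ge\frac12$. Delete these, and also the indices free at $x$ or $x'$. At most $3r$ indices are deleted.

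For each remaining $j$, the numbers $\xi_j$ and $\xi_j'$ are within $2\rho$ of the same integer. By (4) and (5), the remaining part of $v$ has length at most
$$8\rho h\sqrt d+(|v|+d^{-3})/(2T)\le|v|/T.$$
Lemma 5.2 now gives $\|\Gamma v\|_{\rm av}\ge\rho/2\ge\mu$. So the walk has at least $\nu_0$ steps. ∎

**Proposition 5.6.** There is a map $x\mapsto\hat x$ from $W$ to $\mathbb R^d$ such that $|\hat x-x|\le\rho$, and $|\hat x-\hat x'|\le d^{-8}$ for all adjacent $x,x'\in W$.

*Proof.* Let $Q_i(x)$ be the closed convex hull of the points reachable from $x$ by walks of at most $i$ steps. By Lemma 5.4, for $i\le d^9+1$ it lies in the ball of radius $\rho$ about $x$. So does the Minkowski average
$$Q(x)=d^{-9}\sum_{i=1}^{d^9}Q_i(x).$$
Let $H_x$ be the support function of $Q(x)$, and let $U$ be a uniformly random unit vector. Define $\hat x=d\,\mathbb E[H_x(U)U]$. This is the Steiner point of $Q(x)$, which belongs to $Q(x)$ [Sch14, §1.7].

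For adjacent $x,x'$ we have $Q_i(x')\subset Q_{i+1}(x)$, and likewise with $x,x'$ exchanged. The sums of support functions telescope, giving $|H_x(U)-H_{x'}(U)|\le2\rho d^{-9}$. Hence $|\hat x-\hat x'|\le d^{-8}$. ∎

## 6 The Partition

**Proposition 6.1.** If $N$ satisfies (2), there is a partition of $\mathbb R^d$ into sets of $N$-diameter at most $3T^2$ such that every set of pairwise adjacent points meets at most $d+1$ members.

### 6.1 Construction

For $x\in W$ put $\hat\xi(x)=\xi(\hat x)$. By Lemma 5.1(1) and Proposition 5.6,
$$\|\hat\xi(x)-\hat\xi(x')\|_\infty\le d^{-7}\quad\text{for adjacent }x,x'\in W. \tag{7}$$

Let $\sigma:\mathbb R\to\mathbb R$ equal $i$ on $[i-2\beta,i+2\beta]$ for each integer $i$, and be affine in between. It is $2$-Lipschitz and moves points by at most $2\beta$. For $0\le c\le K$ let
$$R_c(s)=d^{-3}\Big\lfloor d^3s+\frac c{K+1}\Big\rfloor.$$
We apply $\sigma$ and $R_c$ coordinatewise. Fix any right inverse $Y$ of $\xi$, and define the *evaluation points*
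$$y_c(x)=\begin{cases}Y\big(R_c(\sigma(\hat\xi(x)))\big)&x\in W,\\ x&x\notin W.\end{cases}$$
Lemma 5.1(3) gives
$$|y_c(x)-x|\le3\beta\quad\text{for all }x, \tag{8}$$
$$|y_c(x)-y_{c'}(x')|\le4d^{-3}\quad\text{for all }c,c'\text{ and all adjacent }x,x'\in W. \tag{9}$$
By (D1), each depth function varies by at most $q^2$ on a segment of length $4d^{-3}$.

Next we define thresholds. For $j\in[d]$ let
$$\pi_j(x)=\begin{cases}\lfloor\hat\xi_j(x)\rfloor&\text{if }x\in W\text{ and }\operatorname{dist}(\hat\xi_j(x),\mathbb Z)>\beta,\\ \lfloor\zeta_j(x)\rfloor&\text{otherwise.}\end{cases}$$
Put $\theta_j(x)=q$ if $\pi_j(x)$ is even, and $\theta_j(x)=2q$ if it is odd. For $c\notin[d]$ put $\theta_c(x)=q$.

Say that $c$ *accepts* $x$ if $g_c(y_c(x))\ge\theta_c(x)$. Every point is accepted by some index. This follows from (D3) at $y_0(x)$, together with (9) when $x\in W$.

The *color* of $x$ is the least accepting index $c$, together with the component of $\{g_c>0\}$ that contains $y_c(x)$. The members of our partition are the color classes. By (D1) and (8), they have $N$-diameter at most $3T^2$.

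### 6.2 Proof of Proposition 6.1

Let $S$ be a nonempty set of pairwise adjacent points. Call an index *undecided* if it accepts some but not all points of $S$. Every index occurring in a color on $S$ is undecided, except possibly the least index that accepts all of $S$.

**Claim 6.2.** If $S\subset W$, then $S$ has at most $d+1$ colors.

*Proof of Claim.* By (9), the points of $S$ accepted by $c$ have their evaluation points in a single component of $\{g_c>0\}$. So each index gives at most one color, and it suffices to show that at most $d$ indices are undecided.

Fix $p\in S$ and let $F=\{j:\operatorname{dist}(\hat\xi_j(p),\mathbb Z)>3\beta/2\}$. By (7), $\pi_j$ is constant on $S$ for $j\in F$. So at most $d-|F|$ thresholds are nonconstant on $S$.

For $j\notin F$, the function $\sigma(\hat\xi_j)$ is constant on $S$. For $j\in F$, its values lie in an interval of length $2d^{-7}$. Jump points of different maps $R_c$ are at least $d^{-3}/(K+1)$ apart, so at most one $R_c$ is nonconstant on that interval. Hence at most $|F|$ of the maps $y_c$ are nonconstant on $S$.

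An undecided index has a nonconstant threshold or a nonconstant evaluation point. There are at most $(d-|F|)+|F|=d$ such indices. ∎

**Claim 6.3.** If $S$ contains a point $p\notin W$, then $S$ has at most $d$ colors.

*Proof of Claim.* If $g_0(p)=1$, then (8) and (D1) show that all of $S$ receives one color, with index $0$. So assume $g_0(p)\ne1$.

*Step 1: the two rules almost agree.* If $S\cap W$ is empty, call every index *steady*. Otherwise fix $p'\in S\cap W$, and call $c$ steady if both of the following hold:

- $\operatorname{osc}(g_c;p,y_0(p'))\le q^2$;
- if $c\in[d]$, then $|\hat\xi_c(p')-\xi_c(p)|\le\beta/2$.

Since $|y_0(p')-p|\le4\beta$, (D2) shows that the first condition fails for at most $25T^2q^2d$ indices. Since $|\hat p'-p|\le2\rho$, Lemma 5.1(2) shows that the second fails for at most $36q^2d$ indices. So at most $r/100$ indices are not steady.

Let $c$ be steady and $x\in S$. Then $p$ is joined to $y_c(x)$ by a path on which
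$$|g_c-g_c(p)|\le2q^2. \tag{10}$$
Indeed, if $x\notin W$, use the segment $[p,x]$ and (D1). If $x\in W$, go through $y_0(p')$ and use (9).

If $c$ accepts any point of $S$, then $g_c\ge q-4q^2>0$ on all these paths. So a steady index gives at most one color. Any other index gives at most two: one on $S\cap W$ by (9), and one on $S\setminus W$ by (D1).

*Step 2: a steady undecided index $j\in[d]$ is critical at $p$, and it is folded at $p$ if it is free at $p$.* Write $b=g_j(p)/q-1$, $\;a=a_j(p)$ and $\Delta=\Delta(p_j/h)$. Being critical means $|b-\Delta|\le6q$. Since $j$ is undecided, (10) gives $-2q\le b\le1+2q$. Hence $|a-b|\le3q$.

Suppose $j$ is not free at $p$. Then $\xi_j(p)$ is within $2\rho$ of an integer, so $p_j/h$ is within $4\rho$ of $2\mathbb Z\pm a$. Thus $|\Delta-a|\le4\rho$, and $j$ is critical.

Suppose $j$ is free at $p$. By (6), $\lfloor\zeta_j\rfloor$ is constant on $S$. For $x\in S\cap W$ we have
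$$|\hat\xi_j(x)-\zeta_j(p)|\le d^{-7}+\beta/2+\rho<\beta.$$
So whenever $\hat\xi_j(x)$ is more than $\beta$ from $\mathbb Z$, it has the same integer part as $\zeta_j(p)$. Therefore $\pi_j=\lfloor\zeta_j(p)\rfloor$ throughout $S$. There are two cases.

- If this integer is even, the threshold is $q$ on $S$. Since $j$ is undecided, $|b|\le2q$, and so $a\le2q$. The number $\xi_j(p)$ is within $\rho$ of an interval $[2i,2i+1]$, so $\Delta\le a+2\rho\le3q$.
- If it is odd, the threshold is $2q$ on $S$. Then $|b-1|\le2q$ and $a\ge1-2q$. The number $\xi_j(p)$ is within $\rho$ of an interval $[2i+1,2i+2]$, so $\Delta\ge a-2\rho\ge1-3q$.

In both cases $j$ is critical and folded.

*Step 3: counting.* More than $r$ indices are free at $p$. Suppose at least $d-r/10$ indices in $[d]$ were steady and undecided. By Step 2, all of them would be critical and at least $9r/10$ would be folded. Then (D4) would give $g_0(p)=1$, which we excluded.

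So fewer than $d-r/10$ indices in $[d]$ are steady and undecided. We add the indices outside $[d]$, two colors for each index that is not steady, and one index that accepts all of $S$. The number of colors is at most
$$\Big(d-\frac r{10}\Big)+(K-d+1)+\frac{2r}{100}+1\le d.\qquad∎$$

Claims 6.2 and 6.3 prove Proposition 6.1. ∎

## 7 Proofs of the Main Results

*Proof of Theorem 1.4.* The norm
$$N(u)=\frac13\left(\frac{\sup_{v\in A}\langle u,v\rangle}{w(A)}+\frac{\|u\|_B}{\ell(B)}+\frac{|u|}{\sqrt d}\right)$$
satisfies (2). Moreover $\|\cdot\|_B\le3\ell(B)N$ and $N^*\le3w(A)\|\cdot\|_A$.

The members of the partition in Proposition 6.1 therefore have $\|\cdot\|_B$-diameter at most $D=9T^2\ell(B)$. A translate of $DA$ has $N^*$-diameter at most
$$6Dw(A)\le54T^2d^{-2\eta}\le\varepsilon,$$
so it meets at most $d+1$ members. Scale the partition by $1/D$. ∎

*Proof of Theorem 1.2.* We use the $MM^*$ estimate of Figiel, Tomczak-Jaegermann and Pisier [Pis89, Chapters 2–3]. It states that every origin-symmetric convex body in $\mathbb R^d$ has an invertible linear image $B$ with $w(B)\ell(B)\le Cd\ln d$, where $C$ is an absolute constant.

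The theorem is invariant under invertible linear maps, so we may assume that the unit ball is such a $B$. Apply Theorem 1.4 with $A=d^{-1-3\eta}B$. ∎

*Proof of Theorem 1.3.* Let $A$ be the Euclidean ball of radius $d^{-1/2-3\eta}$, and let $B=[-1,1]^d$. Then $w(A)\le d^{-3\eta}$ and $\ell(B)\le\sqrt{2\ln(2d)}$, so Theorem 1.4 applies. ∎

*Proof of Corollary 1.5.* Scale the partition of Theorem 1.2 by $\varepsilon_0d^{1+3\eta}$, and map each member to one of its points. On a ball of radius $\varepsilon_0$ this map takes at most $d+1$ values, each within $\varepsilon_0(1+d^{1+3\eta})$ of the center. ∎

## A Additional Facts

*Proof of Fact 3.1.* For every $v$,
$$\sqrt{2/\pi}\,|v|=\mathbb E|\langle G,v\rangle|\le N^*(v)\,\mathbb EN(G)\le N^*(v).$$
Together with (2) and duality, this gives the norm comparisons. In particular $N$ is $2$-Lipschitz, so the tail bound is Gaussian concentration.

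Write $G=|G|U$, where the unit vector $U$ is independent of $|G|$. Since $\Pr[|G|\ge\sqrt d/2]\ge\frac12$,
$$\Pr[N(U)>L/\sqrt d\,]\le2\Pr[N(G)>L/2]=o(1/d).$$
So with positive probability a random orthonormal basis satisfies $N(e_j)\le L/\sqrt d$ for all $j$. Finally, $|v_j|\le N(e_j)N^*(v)$. ∎

*Proof of Lemma 5.2.* Take independent standard Gaussian rows. By Fact 3.1, with probability $1-o(1)$ all of them have $N$-norm at most $L$.

Let $V$ be the set of unit vectors satisfying the hypothesis. By Gaussian concentration and the bound $\binom d{3r}\le(ed/r)^{3r}$,
$$w(V)\le\mathbb E\max_{|I|=3r}|(G_j)_{j\in I}|+\sqrt d/T=O(\sqrt{r\ln L}).$$
The standard symmetrization and contraction bound [PV14, Lemma 2.1] states that
$$\mathbb E\sup_{v\in V}\Big|\|\Gamma v\|_{\rm av}-\sqrt{2/\pi}\Big|\le\frac{4w(V)}{\sqrt{n_0}}.$$
The right side is $o(1)$, and $\sqrt{2/\pi}>\frac12$. Markov's inequality finishes the proof. ∎

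*Proof of Lemma 5.3.* Put $n'=\lceil30n\ln L\rceil$. Let the entries of the vectors $n\omega_1,\dots,n\omega_{n'}$ be independent standard Cauchy variables.

For a given $i$, with probability at least $1-1/d$ no entry of $n\omega_i$ exceeds $d^2$ in absolute value. A standard Cauchy variable $X$ satisfies $\mathbb E[\,|X|;\,|X|\le d^2\,]\le2L$. So Markov's inequality gives $\Pr[\|\omega_i\|_1>L^2]=o(1)$.

Fix $v\in L^{-3}\mathbb Z^n$ with $\frac12\le\|v\|_{\rm av}\le3$. Then $\langle\omega_i,v\rangle$ is Cauchy with scale $\|v\|_{\rm av}$. Its density modulo $2\pi$ is a Poisson kernel, bounded by $\coth(1/4)/(2\pi)<1$. Hence, with probability at least $\frac34$, both
$$\|\omega_i\|_1\le L^2\qquad\text{and}\qquad\operatorname{dist}(\langle\omega_i,v\rangle,2\pi\mathbb Z)\ge0.1.$$
By Hoeffding's inequality, at least half of the indices $i$ satisfy both conditions, except with probability $e^{-n'/8}\le L^{-3.75n}$.

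There are at most $(20L^3)^n$ such vectors $v$, so one choice of the $\omega_i$ works for all of them. Replace each $\omega_i$ with $\|\omega_i\|_1>L^2$ by zero. Rounding an arbitrary $v$ with $1\le\|v\|_{\rm av}\le2$ to $L^{-3}\mathbb Z^n$ then changes each inner product by at most $1/L\le0.01$. ∎
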